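\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\title{Asymptotic Expansion of Blowup Solutions for Liouville Equations with a Singular Source of Any Positive Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of $\Delta u+|x|^{2\alpha}He^u=0$ that blow up at the origin. For non-integer $\alpha$, L.~Zhang obtained an expansion whose error is the squared width of the bubble, and asked for a counterpart when $\alpha$ is an integer. We prove such an expansion for every positive integer, under the same hypotheses, for both simple and non-simple blowup. We then determine exactly which smooth coefficient functions occur as limits in non-simple blowup. The answer shows that a gradient vanishing theorem in the literature does not hold as stated. For non-integer $\alpha$ we continue the expansion to a convergent series.
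\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35J61, 35B44, 35C20

\smallskip
\noindent{\bf Keywords:} Liouville equation, singular source, non-simple blowup.

\section{Introduction}

The equation
\begin{equation}\label{eq}
\Delta u_i+|x|^{2\alpha}H_i(x)e^{u_i}=0\quad\hbox{in } B_1\subset\mathbb R^2,\qquad \alpha>0,
\end{equation}
is the local model for a conical point of a surface with prescribed curvature, and for a vortex point in the mean field equations of Chern-Simons and electroweak theory. Degree formulas and uniqueness theorems for these problems depend on a precise description of the solutions that concentrate at such a point. We consider sequences with
\begin{gather}
\max_{\overline B_1}u_i\to\infty,\qquad \sup_{\overline B_1\setminus B_r}u_i\le C(r)\quad\hbox{for every } r>0,\label{h1}\\
\operatorname*{osc}_{\p B_1}u_i\le C_0,\qquad \int_{B_1}|x|^{2\alpha}H_ie^{u_i}\le C_0,\label{h2}\\
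C_1^{-1}\le H_i\le C_1,\qquad \|H_i\|_{C^3(B_1)}\le C_1.\label{h3}
\end{gather}
Let $\hat u_i$ be the mean of $u_i$ on $\p B_1$, and let $\psi_i$ be the harmonic function equal to $u_i-\hat u_i$ on $\p B_1$. We identify $x$ with $z\in\mathbb C$, write $\p=\p/\p z$, and put
$$V_i=\frac{H_ie^{\psi_i}}{H_i(0)},\qquad c_i=\p V_i(0),\qquad f_i=\Delta\log V_i=\Delta\log H_i .$$
Thus $V_i(0)=1$. We usually omit the index $i$, which is always taken large. All bounds $O(\cdot)$ are uniform in $i$ and in the point.

For $\alpha=0$, Li \cite{Li} showed that $u_i$ stays within a bounded distance of a standard bubble, and expansions were found in \cite{CL,Z06,Gl}. For $\alpha\notin\mathbb N$ the bounded estimate is due to Bartolucci-Chen-Lin-Tarantello \cite{BCLT}. Zhang \cite{Z} refined it as follows.

\begin{thm}[Zhang]\label{old}
Let $\alpha\notin\mathbb N$ and assume \eqref{eq}--\eqref{h3}. Put $\beta=1+\alpha$ and $\delta^{2\beta}=8\beta^2e^{-u(0)}/H(0)$. Then in $B_1$
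\begin{align*}
u={}&\psi+u(0)-2\log\big(1+|x/\delta|^{2\beta}\big)-\frac{2\beta}{\alpha}\,\frac{\nabla V(0)\cdot x}{1+|x/\delta|^{2\beta}}\\
&-\frac{\pi f(0)}{\beta\sin(\pi/\beta)}\,\delta^2\log\big(2+|x|/\delta\big)+O(\delta^2).
\end{align*}
\end{thm}

Bartolucci-Yang-Zhang \cite{BYZ} later carried the non-integer expansion to fourth order. In \cite{Z} the author asks for an analogue of Theorem \ref{old} when $\alpha=N$ is a positive integer, even under additional assumptions.

Write $n=N+1$. The sequence is called \emph{simple} if $\max(u_i+2n\log|x|)$ is bounded above, and \emph{non-simple} if this quantity tends to infinity. Every sequence has a subsequence of one of these kinds. Kuo-Lin \cite{KL} and Bartolucci-Tarantello \cite{BT2} showed that a non-simple sequence has $n$ peaks, close to the vertices of a shrinking regular polygon. Let $\rho$ be the radius of this polygon and $\ep$ the width of a peak. The refined estimates of \cite{KL,WZ1,WZ2} apply the theory of regular bubbles at scale $\rho$. Their errors are at best $(\ep/\rho)^2$ up to logarithms, and $\ep/\rho$ may tend to zero arbitrarily slowly.

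Our main theorem has error $\ep^2$ in every regime. Let $G$ be the Green's function of $-\Delta$ in $B_1$, and define $\sigma>0$ and $T$ by
$$8n^2\sigma^2=H(0)e^{\hat u},\qquad T(z)=1+\frac nN\,cz .$$

\begin{thm}\label{main}
Let $\alpha=N\in\mathbb N$, assume \eqref{eq}--\eqref{h3}, and let the sequence be simple or non-simple. Then $\sigma\to0$, and there are complex numbers $b\to0$ such that the following holds with
$$\rho=(\sigma+|b|)^{1/n},\qquad \ep=\sigma/\rho^N .$$
In $B_1$,
\begin{equation}\label{exp}
u=\psi+\log\frac{8n^2\sigma^2/H(0)}{\big(e^{\omega}|P|^2+e^{-\omega}R\big)^2}+O(\ep^2),
\end{equation}
where $P$, $R$ and $\omega$ are as follows.

\noindent{\rm(a)} If the sequence is simple, then $b=O(\sigma)$, $P=z^n-bT$, $R=\sigma^2|T|^2$ and
$$\omega(z)=\frac{\mu f(0)}{2\pi}\log(|z|+\rho),\qquad \mu=\int_{\mathbb R^2}\frac{\sigma^2\,d\xi}{\sigma^2+|\xi^n-b|^2}.$$

\noindent{\rm(b)} If the sequence is non-simple, then $\sigma=o(|b|)$ and there are points $p_1,\dots,p_n$ with
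\begin{equation}\label{pos}
\prod_j(z-p_j)=z^n-bT(z)+O\big(\rho^2(|z|+\rho)^n\big)
\end{equation}
for which
$$P=\prod_j\frac{z-p_j}{1-\bar p_jz},\qquad R=\sigma^2V|S|^2 .$$
Here $S$ is the polynomial of degree at most $N$ with $S(p_j)=np_j^N/P'(p_j)$. With $\ep_j^2=R(p_j)/|P'(p_j)|^2$,
\begin{equation}\label{om}
\omega(z)=-\int_{B_1}G(z,\cdot)\frac{fR}{|P|^2+R}-\frac12\sum_jf(p_j)\,\ep_j^2\log\frac{|z-p_j|^2+\ep_j^2}{|z|^2+\rho^2}.
\end{equation}
\end{thm}

In case (a), $\ep^2$ is comparable to $e^{-\max u/(1+\alpha)}$, which is the error in Theorem \ref{old}. In case (b) it is of smaller order. For $b=0$, expanding (a) gives back the formula of Theorem \ref{old}. Sharp estimates for simple sequences already appear in \cite[Appendix A]{WZ1}, and we include (a) because the same proof gives it. The principal new statement is (b).

The expansion allows us to decide which coefficients admit non-simple blowup.

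\begin{thm}\label{coef}
Let $\alpha=N\in\mathbb N$.

\noindent{\rm(a)} If a sequence satisfying \eqref{eq}--\eqref{h3} is non-simple, then
$$f_i(0)\to0\quad\hbox{for }N\ge2,\qquad |f_i(0)|-4|\p^2V_i(0)|\to0\quad\hbox{for }N=1 .$$

\noindent{\rm(b)} Conversely, let $V\in C^\infty(\overline B_1)$ be positive with $V(0)=1$. Assume that $\Delta\log V(0)=0$ if $N\ge2$, and that $|\Delta\log V(0)|=4|\p^2V(0)|$ if $N=1$. Then there is a non-simple sequence satisfying \eqref{eq}--\eqref{h3}, with $u_i$ constant on $\p B_1$ and $H_i=V_i\to V$ in $C^\infty(\overline B_1)$.
\end{thm}

For $N\ge2$, part (a) is the Laplacian vanishing theorem of Wei-Zhang \cite{WZ3}, with a different proof. That the Laplacian need not vanish when $N=1$ was observed by D'Aprile-Wei-Zhang \cite{DWZ2}, who also ask how many derivatives of $V_i$ must vanish at the origin. By (b), there is no constraint on the limit beyond the one in (a).

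Part (b) is incompatible with the assertion of \cite[Theorem 1.1]{WZ2} that $\nabla V_i(0)\to0$ for non-simple sequences, and with its higher order extension in \cite{DWZ1}. The following example confirms this independently of our proofs.

\begin{rem}\rm
Let $Q$ be a polynomial with $Q(0)=1$ such that $Q$ and $Q-zQ'/n$ have no zeros in $\overline B_1$. By Liouville's formula for the map $(z^n/Q-b)/t$, the function
$$u=\log\frac{8n^2t^2\,|Q-zQ'/n|^2}{\big(|z^n-bQ|^2+t^2|Q|^2\big)^2}$$
solves $\Delta u+|z|^{2N}e^u=0$. As $b,t\to0$, conditions \eqref{h1}--\eqref{h3} hold and $\psi\to2\log|Q-zQ'/n|$. For $Q=1+z/2$ and $t=|b|^2$ the blowup is non-simple, and yet $|\nabla V(0)|\to N/n$.

For $Q=1+z^2/2$ and $b=0$ we have $c=0$ and $f=0$. The function $u-\psi$ then contains the term $-2\rho^2\re(y^2)/(1+|y|^{2n})$, where $y=z/\rho$. If $N\ge2$ this term is not invariant under rotation by $2\pi/n$, while the formula in Theorem \ref{main}(a) is. So the error there cannot be improved to $o(\ep^2)$.
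\end{rem}

For non-integer $\alpha$ the expansion can be continued to all orders. With $\beta,\delta$ as in Theorem \ref{old}, let $W=8\beta^2|y|^{2\alpha}(1+|y|^{2\beta})^{-2}$. Let $\phi=\mathcal Tg$ denote the solution of
\begin{equation}\label{lin}
\Delta\phi+W\phi=-Wg\ \hbox{ in }B_{1/\delta},\qquad \phi(0)=0,\qquad \phi\hbox{ constant on }\p B_{1/\delta}.
\end{equation}
It can be computed by quadratures in each Fourier mode, using the fundamental solutions in \cite{Z}.

\begin{thm}\label{series}
Let $\alpha\notin\mathbb N$ and assume \eqref{eq}--\eqref{h3}, with the $C^3$ norm replaced by the Lipschitz norm. Then $\mathcal T$ is well defined for large $i$. Put $g(y)=V(\delta y)-1$ and, for $k\ge1$,
$$\phi_k=\mathcal T\Big(\hbox{the coefficient of $t^k$ in }(1+tg)\exp\sum_{1\le j<k}t^j\phi_j\Big).$$
Then $|\phi_k(y)|\le(C\delta)^k\log(2+|y|)$ with $C$ independent of $i$ and $k$, and in $B_{1/\delta}$
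$$u(\delta y)=\psi(\delta y)+u(0)-2\log(1+|y|^{2\beta})+\sum_{k\ge1}\phi_k(y).$$
\end{thm}

For integer $\alpha$ we do not go beyond the order $\ep^2$, and we do not claim that the error in Theorem \ref{main}(b) is optimal. Theorem \ref{coef}(b) lets the coefficient vary with $i$, so it does not settle the existence problem for a fixed coefficient.

In the non-simple case the linearized equation is badly degenerate, and the proof of Theorem \ref{main} does not use it. Instead we write $e^{-u/2}$ as the squared length of a holomorphic section of a rank two bundle whose curvature is of the size of $f$. For $f=0$ this is Liouville's formula, whose use in blowup analysis goes back at least to Nagasaki-Suzuki \cite{NS}. See also the flat connections of Jost-Wang \cite{JW}. The choice of a frame that is unitary on the boundary comes from Donaldson \cite{D}, and the small curvature estimate is in the spirit of Uhlenbeck \cite{U}.

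Theorems \ref{main}, \ref{coef} and \ref{series} are proved in Sections 2, 3 and 4. The appendix collects some elementary integrals.

\section{Proof of Theorem \ref{main}}

We write $a\lesssim a'$ for $a=O(a')$, and $a\asymp a'$ when both $a\lesssim a'$ and $a'\lesssim a$. We use the quantization theorem of Li \cite{Li} ($\alpha=0$) and Bartolucci-Tarantello \cite{BT1} ($\alpha>0$):

\medskip\noindent(Q) \emph{Suppose that \eqref{eq}--\eqref{h2} hold on a disc with $\alpha\ge0$, and that the $H_i$ are uniformly Lipschitz and lie between two positive constants. Then $|x|^{2\alpha}H_ie^{u_i}$ converges to $8\pi(1+\alpha)$ times the Dirac mass at the center.}\medskip

Define $\Xi>0$ by $u=\psi+\log\big(8n^2\sigma^2/(H(0)\Xi^2)\big)$. Then $\Xi=1$ on $\p B_1$ and
\begin{equation}\label{Xi}
\p\pb\log\Xi=|K|^2V\,\Xi^{-2},\qquad K=n\sigma z^N .
\end{equation}
By (Q) and Green's formula,
\begin{equation}\label{lim}
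\sigma\to0,\qquad \Xi\to|z|^{2n}\quad\hbox{in }C^1_{loc}(\overline B_1\setminus\{0\}).
\end{equation}
We must show that $\Xi=(e^\omega|P|^2+e^{-\omega}R)(1+O(\ep^2))$.

\subsection{A representation lemma}

Every positive Hermitian $2\times2$ matrix $h$ can be written uniquely as
\begin{equation}\label{tri}
v^*hv=e^{\chi}\big(m|v_1+\gamma v_2|^2+|v_2|^2\big),\qquad \chi\in\mathbb R,\ m>0,\ \gamma\in\mathbb C .
\end{equation}
Given a matrix function $h$ and a holomorphic column vector $s=(Q,A)$, we put
$$Y=Q+\gamma A,\qquad \kappa=\pb\gamma,\qquad \vartheta=\frac{m|Y|^2}{m|Y|^2+|A|^2}.$$
A \emph{change of frame} replaces $(s,h,E)$ by $(gs,\,(g^*)^{-1}hg^{-1},\,E\det g)$, where $g$ is holomorphic and invertible and $E$ is the function in the next lemma.

\begin{lem}\label{rep}
Let $\Xi,V$ be positive $C^3$ functions near $\overline B_1$ that satisfy \eqref{Xi}. Suppose that $f=\Delta\log V$ satisfies $|f|\le\eta$, where $\eta$ is below a universal constant. Then there are $s,h,E\in C^2(\overline B_1)$, with $s$ and $E$ holomorphic, such that $h(0)=I$, $h$ is constant on $\p B_1$, and
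\begin{equation}\label{small}
\|h-I\|_{C^1}\le C\eta,\qquad |s'-(\p\log\Xi)s|\le C\eta|s|+C|K|(V/\Xi)^{1/2},
\end{equation}
with $C$ universal. Moreover, the following identities hold, and continue to hold after any change of frame:
\begin{gather}
\Xi=s^*hs,\qquad |E|^2\det h=V,\label{E0}\\
\Delta\chi=f\vartheta-4m|\kappa|^2,\label{E1}\\
\Delta\gamma=-4\kappa\,\p\log m-\frac{fY\bar A}{m|Y|^2+|A|^2},\label{E2}\\
A'Q-AQ'=KE+A^2\p\gamma+AY\p\log m-m\bar\kappa Y^2.\label{E3}
\end{gather}
\end{lem}

\noindent{\bf Proof of Lemma \ref{rep}:} For any $h$, let $D=\p+h^{-1}\p h$ and $F=[\pb,D]=\pb(h^{-1}\p h)$. Both are covariant under changes of frame. In the coordinates $(v_1+\gamma v_2,v_2)$, the operators $\pb$ and $D$ become
$$\pb-\begin{pmatrix}0&\kappa\\0&0\end{pmatrix},\qquad \p+\begin{pmatrix}\p(\chi+\log m)&0\\ m\bar\kappa&\p\chi\end{pmatrix}.$$
Hence $F$ becomes
\begin{equation}\label{F}
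\begin{pmatrix}\p\pb(\chi+\log m)-m|\kappa|^2& m^{-1}\p(m\kappa)\\ \pb(m\bar\kappa)&\p\pb\chi+m|\kappa|^2\end{pmatrix}.
\end{equation}

Start with $s=(1,0)$, $E=1$, $e^\chi=V/\Xi$ and $m=\Xi^2/V$. Let $\gamma$ be a $C^3$ solution of $\pb\gamma=\bar KV\Xi^{-2}$, given by a Cauchy transform. Then \eqref{E0} holds and $m\bar\kappa=K$. By \eqref{Xi}, the matrix \eqref{F} is $\operatorname{diag}(0,f/4)$. In the same coordinates $Ds=(\p\log\Xi,K)$. We conclude that in every frame
\begin{equation}\label{inv}
F=\tfrac14f\,\Pi,\qquad \det(s,Ds)=KE,\qquad |Ds-(\p\log\Xi)s|_h^2=|K|^2V/\Xi,
\end{equation}
where $\Pi$ is the $h$-orthogonal projection onto $s^\perp$. In the coordinates used for \eqref{F} we have $s=(Y,A)$, so that
$$\Pi_{11}=1-\vartheta,\qquad \Pi_{22}=\vartheta,\qquad \Pi_{12}=-\frac{Y\bar A}{m|Y|^2+|A|^2}.$$
The $(2,2)$ and $(1,2)$ entries of the first identity in \eqref{inv} are \eqref{E1} and \eqref{E2}. The second identity is \eqref{E3}.

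We now choose the frame. By the classical matrix factorization theorem (see \cite{CG,D}), a positive Hermitian matrix function of class $C^{2,1/2}$ on $\p B_1$ equals $g^*g$, where $g\in C^{2,1/2}(\overline B_1)$ is holomorphic and invertible on $\overline B_1$. So we can arrange that $h=I$ on $\p B_1$.

The $(1,1)$ entry of \eqref{F} gives $\Delta\log h_{11}\ge-\eta$, and this is true in every frame obtained by a constant unitary change. The maximum principle yields $h\le e^{\eta/4}I$. Since $\Delta\log\det h=f$, we also have $\det h\ge e^{-\eta/4}$. Hence $|h-I|\le C\eta$.

Next, $\Delta h=4(\pb h)h^{-1}\p h+fh\Pi$. The $W^{2,4}$ estimate and the Gagliardo-Nirenberg inequality give
$$\|h-I\|_{W^{2,4}}\le C\|\nabla h\|_{L^8}^2+C\eta\le C\|h-I\|_{L^\infty}\|h-I\|_{W^{2,4}}+C\eta .$$
For small $\eta$ it follows that $\|h-I\|_{C^1}\le C\eta$. The constant change $g=h(0)^{1/2}$ makes $h(0)=I$. The second estimate in \eqref{small} follows from \eqref{inv}. $\Box$

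\subsection{Initial refinement}

In this subsection we rescale a small fixed disc $B_r$ to $B_1$. That is, we replace $\Xi,V,\sigma$ by $r^{-2n}\Xi(rz)$, $V(rz)$, $r^{-n}\sigma$. Then \eqref{Xi} and \eqref{lim} still hold, and $|f|+|V-1|\le\eta$, where $\eta$ is as small as we need. Constants denoted by $C$ depend only on $N$ here. The constants in $\lesssim$ and $O(\cdot)$ may also depend on $\eta$ and on the sequence.

Apply Lemma \ref{rep}. By \eqref{lim} and \eqref{small}, on $\p B_1$ we have $\big||s|-1\big|\le C\eta$ and $|zs'-ns|\le C\eta$. By Parseval's identity, the Taylor coefficients of $s$ satisfy $\sum_{k\ne n}|s_k|\le C\eta$. After a constant unitary change of frame,
$$|A-z^n|+|Q|\le C\eta\quad\hbox{in }\overline B_1 .$$
Put $\Phi=Q/A$. A further unitary change replaces $\Phi$ by $(\Phi-a)/(1+\bar a\Phi)$. By Brouwer's theorem there is an $a$ with $|a|\le C\eta$ that equals the mean of $(1+|a|^2)\Phi/(1+\bar a\Phi)$ on $\p B_1$. With this choice, the new $\Phi$ has mean zero on $\p B_1$.

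By Rouch\'e's theorem $A$ has $n$ zeros $a_1,\dots,a_n$ in $B_1$. They tend to $0$, because \eqref{lim} shows that every limit of $A$ is bounded by $C|z|^n$. Let $P_0=\prod(z-a_j)$. The maximum principle gives $C^{-1}\le|A/P_0|\le C$. For the rest of Section 2 we put
\begin{gather*}
\rho=\max\{\sigma^{1/n},|a_1|,\dots,|a_n|\},\qquad \ep=\sigma/\rho^N\le\rho,\\
w=|z|+\rho,\qquad d=\min_j|z-a_j|,\qquad \ell=\log\Big(2+\frac{\rho}{d+\ep}\Big).
\end{gather*}
This $\rho$ will turn out to be comparable to the one in Theorem \ref{main}. We say that the sequence is of \emph{type I} if $\rho\lesssim\ep$, and of \emph{type II} if $\ep=o(\rho)$. Every subsequence has a further subsequence of one of these types, so we assume for now that one of them occurs.

\begin{prop}\label{first}
For type II, $|a_j|\asymp|a_j-a_l|\asymp\rho$ whenever $j\ne l$. For both types, in $B_{1/2}$,
\begin{equation}\label{est}
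|\nabla\gamma|\lesssim\ep\ell,\qquad |\gamma|\lesssim\ep w,\qquad \vartheta\lesssim\frac{\ep^2}{(d+\ep)^2},
\end{equation}
and there are bounded constants $b_0,b_1$ such that
\begin{equation}\label{Qlin}
Q=\sigma(b_0+b_1z)+O(\ep w^{n+1}).
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition \ref{first}:} Let $t$ be the least number such that $|\nabla\gamma|\le t\ell$ in $\overline B_1$. Then $t\le C\eta$. Since $\gamma(0)=0$, integration along rays gives $|\gamma|\le Ctw$.

\emph{Step 1: a bound for $Q$.} For $2\rho\le|z|\le1$, equation \eqref{E3} reads
\begin{equation}\label{Phi}
-\Phi'=\frac{KE}{A^2}+\p\gamma+(\Phi+\gamma)\,\p\log m-m\bar\kappa(\Phi+\gamma)^2 .
\end{equation}
In this annulus $\Phi$ is holomorphic, so it has mean zero on every circle about $0$. Let $M$ be the maximum of $|\Phi|$ on the circle of radius $|z|$. Integrating \eqref{Phi} along that circle, we get
$$M\le C(\sigma|z|^{-n}+t|z|)+C\eta(M+M^2).$$
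The first term on the right is at most $C$, and $M\le C\eta$ when $|z|=1$. By continuity in $|z|$, $M$ remains bounded by $C$ and the last term can be absorbed. Therefore
\begin{equation}\label{Phib}
|\Phi|\le C(\sigma|z|^{-n}+t|z|)\ \hbox{ for }|z|\ge2\rho,\qquad |Q|\le C(\sigma+tw^{n+1})\ \hbox{ in }B_1,
\end{equation}
where the maximum principle is used in $B_{2\rho}$.

\emph{Step 2: separation of the zeros.} Assume type II, so that $\sigma=o(\rho^n)$ and $\rho=\max|a_j|$. By \eqref{small} and \eqref{Phib}, along a subsequence
$$\tilde\Xi(y):=\rho^{-2n}\Xi(\rho y)\to|\tilde A(y)|^2\quad\hbox{in }C^1_{loc}(\mathbb C).$$
Here $\tilde A$ is a polynomial of degree $n$ whose zeros are the limits of the $a_j/\rho$. The functions $\tilde u=\log(8n^2\sigma^2\rho^{-2n}\tilde\Xi^{-2})$ solve
$$\Delta\tilde u+|y|^{2N}V(\rho y)e^{\tilde u}=0 .$$
Away from the zeros of $\tilde A$ they tend to $-\infty$ with locally bounded oscillation. By the divergence theorem, the mass near a zero of order $\nu$ tends to $8\pi\nu$. By (Q), a zero other than the origin is simple, and a zero at the origin has order $n$. Since $\tilde A$ has a zero of modulus one, its zeros are simple and nonzero. This proves the first assertion, and it gives $|A|\asymp d\,w^N$.

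\emph{Step 3: the estimate $t\lesssim\ep$.} We claim that
\begin{equation}\label{core}
\min\{1,|\Phi|\}\lesssim\frac{\ep+t\rho^2}{d+\ep}\quad\hbox{in }B_{2\rho}.
\end{equation}
For type I the right side is bounded below. For type II the claim follows from \eqref{Phib} and Step 2. Outside $B_{2\rho}$ we have $|\Phi|\le C(\ep\rho|z|^{-2}+t)$, because $n\ge2$. By \eqref{E2},
$$|\Delta\gamma|\le C\eta\big(t\ell+\min\{1,|\Phi|\}\big).$$
Since $\gamma$ is constant on $\p B_1$, Green's formula together with \eqref{A1} and \eqref{A2} gives
$$t\le C\eta t+O(\ep+t\rho^2).$$
As $\eta$ is small and $\rho\to0$, we obtain $t\lesssim\ep$. Now \eqref{est} holds in all of $B_1$. For its last bound use $\vartheta\lesssim\min\{1,|\Phi|\}^2+|\gamma|^2$.

\emph{Step 4: proof of \eqref{Qlin}.} We have $\ell^2\lesssim(d+\ep)^{-1}$, so \eqref{E1} gives $|\Delta\chi|\lesssim\ep^2(d+\ep)^{-2}$. By \eqref{A1}, $|\nabla\chi|\lesssim\ep$. Also $m=V|E|^{-2}e^{-2\chi}$, and $E$ is bounded above and below. Hence $\p\log m=c'+O(\rho)$ in $\overline B_{2\rho}$ for a bounded constant $c'$.

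Separate the poles of $\Phi$ by writing
$$\Phi=\sigma X/P_0+\Phi_+,\qquad X=\sum_{k=0}^NX_kz^k,$$
where $\Phi_+$ is the Cauchy integral of $\Phi$ over $\p B_1$. On that circle $\Phi$ has mean zero and is $O(\ep)$. Hence $|\Phi_+|\lesssim\ep|z|$ and $|\Phi_+'|\lesssim\ep$ in $B_{1/2}$. By \eqref{Phib}, $X$ is bounded on $|z|=2\rho$, so the numbers $x_k=\rho^k|X_k|$ are bounded.

On $|z|=2\rho$, equation \eqref{Phi} becomes $-\Phi'-c'\Phi=KE/A^2+O(\ep)$. Multiplying by $P_0^2/\sigma$, we find
$$P_0'X-P_0X'-c'P_0X=z^N(e_0+e_1z)+O(\rho^{N+2})$$
with bounded constants $e_0,e_1$. The left side is a polynomial, and the coefficient of $z^{n-j}$ in $P_0$ is $O(\rho^j)$. Cauchy's inequality for the coefficient of $z^{N+k}$ gives
$$(n-k)x_k\lesssim\sum_{l>k}x_l+\rho\sum_{l\ge k-1}x_l+\rho^{\min\{k,2\}},\qquad 1\le k\le N .$$
Downward induction on $k$ yields $x_k\lesssim\rho$ for $k\ge1$. A second downward induction then yields $x_k\lesssim\rho^2$ for $k\ge2$. Finally $Q=\sigma(A/P_0)X+A\Phi_+$, and both $\sigma w^2$ and $\sigma\rho^2(w/\rho)^N$ are at most $\ep w^{n+1}$. This proves \eqref{Qlin}. $\Box$

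\subsection{Further refinement of the expansion}

We return to the original variable, so that \eqref{E0}--\eqref{E3} hold in $B_r$ and Proposition \ref{first} holds in $B_{r/2}$. Until the last step of the proof, $P$ denotes the Blaschke product
$$P=\prod_j\frac{z-a_j}{1-\bar a_jz}.$$
Make the change of frame $g=\operatorname{diag}(A/(PE),\,P/A)$. Its diagonal entries are bounded above and below in $B_r$. It multiplies $Q$ and $\gamma$ by bounded holomorphic functions and leaves $\vartheta$ unchanged. So \eqref{est} and \eqref{Qlin} remain valid, with new $b_0,b_1$. We now have $A=P$, $E=1$ and
\begin{equation}\label{form}
m=Ve^{-2\chi},\qquad \Xi=e^\chi|P|^2+e^{-\chi}V|Y|^2=\frac{e^\chi|P|^2}{1-\vartheta}.
\end{equation}

We next bring in the boundary condition. The function $\log(\Xi/|P|^2)$ vanishes on $\p B_1$, and its Laplacian is $O(\sigma^2)$ for $|z|\ge r/8$. In $B_{r/2}\setminus B_{r/8}$ its difference from $\chi$ is $O(\ep^2)$, and so is the Laplacian of this difference, by \eqref{E1}. The difference is therefore $O(\ep^2)$ in $C^1(B_{r/3}\setminus B_{r/4})$.

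Let $\Omega=B_{r/4}$. Using a fixed cutoff function, extend $\chi|_\Omega$ to $B_1$ so that it equals $\log(\Xi/|P|^2)$ outside $B_{r/3}$. Set $\vartheta=0$ outside $\Omega$. Then $\Xi=e^\chi|P|^2(1+O(\ep^2))$ outside $\Omega$, and
$$\Delta\chi=f\vartheta+O\Big(\frac{\ep^2}{d+\ep}\Big)\ \hbox{ in }B_1,\qquad \chi=0\ \hbox{ on }\p B_1 .$$
By \eqref{A1},
\begin{equation}\label{chi}
\chi(z)=-\int_{B_1}G(z,\cdot)f\vartheta+O(\ep^2),\qquad |\chi|+|\nabla\chi|\lesssim\ep .
\end{equation}
In particular $\p\log m=c+O(w)$ in $\Omega$.

\begin{prop}\label{second}
Let $b=-P_0(0)$. Then $P_0=z^n-bT+O(\rho^2w^n)$. In $\Omega$, both $Q$ and $Y$ equal $\sigma(1+cz/N)+O(\ep w^{n+1})$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{second}:} In $B_{4\rho}$ we have $P=P_0(1+O(\rho^2))$ and $Q=\sigma(b_0+b_1z)+O(\sigma\rho^2)$. On $|z|=2\rho$, \eqref{E3} and \eqref{est} give $P'Q-PQ'-cPQ=K+O(\sigma\rho^{N+2})$. Hence
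\begin{equation}\label{poly}
b_0P_0'+b_1zP_0'-(b_1+cb_0)P_0=nz^N+O(\rho^{N+2})\quad\hbox{in }B_{2\rho}.
\end{equation}
The coefficient of $z^n$ gives $Nb_1-cb_0=O(\rho)$. The last two terms on the left of \eqref{poly} are $O(\rho^n)$, so $b_0=1+O(\rho)$ and $P_0=z^n-b+O(\rho^{n+1})$ in $B_{2\rho}$. Substituting this into those two terms, we obtain
$$b_0P_0'=nz^N-\frac nNcb+O(\rho^{N+2})\quad\hbox{in }B_{2\rho}.$$
Since $N\ge1$, the leading coefficient gives $b_0=1+O(\rho^2)$. Integration and Cauchy's inequality give the formula for $P_0$. The formula for $Q$ follows from $b_1=c/N+O(\rho)$, and the one for $Y$ from $|\gamma P|\lesssim\ep w^{n+1}$. $\Box$

\medskip
We record three consequences. First, $|a_j|^n=|b|+O(\rho^{n+1})$, so $\rho^n\asymp\sigma+|b|$. Replacing $\rho$ by a comparable number changes $\omega$ by $O(\ep^2)$, so we may keep our present $\rho$. Second, $\sum a_j=O(\rho^2)$, so $P=P_0(1+O(\rho^2))$ throughout $B_1$. Third,
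\begin{equation}\label{size}
\Xi\asymp(d+\ep)^2w^{2N}.
\end{equation}
By \eqref{size}, $\max|z|^{2n}e^u\asymp(\rho/\ep)^2$. Thus a sequence of type I is simple and one of type II is non-simple. Applying this to subsequences, we see that every simple sequence is of type I and every non-simple sequence is of type II.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(a):} Here $\ep\asymp\rho$, $b=O(\sigma)$ and $\Xi\asymp w^{2n}$. We have $V|1+cz/N|^2=|T|^2+O(|z|^2)$. So Proposition \ref{second} gives
$$|P|^2=|z^n-bT|^2+O(\rho^2w^{2n}),\qquad V|Y|^2=\sigma^2|T|^2+O(\rho^2w^{2n}),$$
the second identity holding in $\Omega$. By \eqref{form}, and by the formula for $\Xi$ outside $\Omega$, this proves \eqref{exp} with $\chi$ in place of $\omega$.

Let $\vartheta_0=\sigma^2/(\sigma^2+|z^n-b|^2)$, so that $\vartheta_0\lesssim\rho^4/w^4$. The same identities give $\vartheta=\vartheta_0(1+O(w))+O(\rho^2)$. Hence $f\vartheta=f(0)\vartheta_0+O(\rho^2/w)$. Now \eqref{chi}, \eqref{A1} and \eqref{A3} yield $\chi=\omega+O(\rho^2)$. $\Box$

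\medskip
From now on the sequence is non-simple. Define $S$ and $R$ as in Theorem \ref{main}(b), but with the points $a_j$. Proposition \ref{second} gives $S(a_j)=1+ca_j/N+O(\rho^2)$. By Lagrange interpolation, $S=1+cz/N+O(\rho^2(w/\rho)^N)$. Consequently
\begin{equation}\label{YS}
|Q-\sigma S|+|Y-\sigma S|\lesssim\ep w^{n+1},\qquad V|Y|^2=R+O(\ep^2w^{2n})\quad\hbox{in }\Omega .
\end{equation}
Fix a small $\theta>0$ such that the discs $B(a_j,4\theta\rho)$ are disjoint and lie in $B_{2\rho}$, and let $D_j=B(a_j,\theta\rho)$. Outside $\bigcup D_j$ we have $\Xi\asymp w^{2n}$, and therefore
\begin{equation}\label{out}
\Xi=(e^\chi|P|^2+e^{-\chi}R)(1+O(\ep^2))\quad\hbox{in }B_1\setminus\textstyle\bigcup D_j .
\end{equation}

Inside $D_j$ more is needed. Fix $j$ and put
$$\zeta=z-a_j,\quad q=\frac{Y(a_j)}{P'(a_j)},\quad \tau^2=m(a_j)|q|^2,\quad \lambda(z)=-\frac{f(a_j)}4\log\frac{|\zeta|^2+\tau^2}{\rho^2}.$$
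Note that $|q|\asymp\tau\asymp\ep$. In $B(a_j,2\theta\rho)$ we have $d=|\zeta|$, $|\lambda|\lesssim\ell$ and $(d+\ep)\ell\lesssim\rho$.

\begin{prop}\label{third}
There is a constant $\nu=O(\rho)$ such that in $D_j$
$$Y=\sigma S\,\big[1+\nu\zeta+(d^2-\tau^2)\lambda+O(d^2+\ep^2)\big].$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{third}:} In $B(a_j,2\theta\rho)$, the functions $Y$ and $m$ equal their values at $a_j$ up to a factor $1+O(d)$. Also $f=f(a_j)+O(d)$ and $P=P'(a_j)\zeta(1+O(d/\rho))$. So \eqref{E2} gives
$$\Delta\gamma=-f(a_j)\frac{q\bar\zeta}{d^2+\tau^2}+O\Big(\frac\ep\rho+\ep\ell\Big).$$
The function $\gamma_1=q\bar\zeta\lambda$ satisfies
$$\Delta\gamma_1=-f(a_j)\,q\bar\zeta\Big(\frac1{d^2+\tau^2}+\frac{\tau^2}{(d^2+\tau^2)^2}\Big).$$
Thus in this disc $\gamma-\gamma_1=O(\ep\rho)$, and its Laplacian is $O(\ep/\rho+\ep\ell+\ep^2(d+\ep)^{-2})$. The interior gradient estimate and \eqref{A1} give $|\nabla(\gamma-\gamma_1)|\lesssim\ep$ in $D_j$. Hence
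\begin{equation}\label{gam}
\gamma=\gamma(a_j)+q\bar\zeta\lambda+O(\ep d),\qquad \kappa(a_j)=q\lambda(a_j)+O(\ep).
\end{equation}

At $a_j$, equation \eqref{E3} reads $Y(1+m\bar\kappa q)=\sigma S$. By \eqref{gam},
\begin{equation}\label{Ya}
Q(a_j)=Y(a_j)=\sigma S(a_j)\big(1-\tau^2\lambda(a_j)+O(\ep^2)\big).
\end{equation}
The function $Q/(\sigma S)$ is holomorphic in $B_{4\rho}$, and it equals $1+O(\rho^2)$ there by \eqref{YS}. Taylor's formula gives
$$\frac Q{\sigma S}=1-\tau^2\lambda(a_j)+\nu'\zeta+O(d^2+\ep^2),\qquad \nu'=O(\rho).$$
By \eqref{gam} and \eqref{Ya},
$$\frac{\gamma P}{\sigma S}=\nu''\zeta+\lambda d^2+O(d^2),\qquad \nu''=\frac{\gamma(a_j)P'(a_j)}{\sigma S(a_j)}=O(\rho).$$
Add the last two formulas and use $\tau^2|\lambda-\lambda(a_j)|\lesssim d^2$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(b):} In $D_j$ we have $\Xi\asymp\rho^{2N}(d+\ep)^2$ and $R\asymp\ep^2\rho^{2N}$. By \eqref{Ya},
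$$m\sigma^2|S|^2=e^{-2\chi}R=\tau^2|P'(a_j)|^2(1+O(d+\ep)).$$
Insert Proposition \ref{third} into $e^{-\chi}\Xi=|P|^2+m|Y|^2$. Using $(d+\ep)\ell\lesssim\rho$, we obtain
\begin{equation}\label{in}
\begin{split}
e^{-\chi}\Xi={}&(1+2\tau^2\lambda)|P|^2+(1-2\tau^2\lambda)e^{-2\chi}R\\
&+2\tau^2|P'(a_j)|^2\re(\nu\zeta)+O(\ep^2\Xi).
\end{split}
\end{equation}

We remove the linear term by moving the zeros. For each $j$ put
$$p_j=a_j-\tau^2\bar\nu=a_j+O(\ep^2\rho).$$
Then \eqref{pos} follows from Proposition \ref{second}. Let $\hat P,\hat S,\hat R$ be the functions built from the $p_j$. Outside $\bigcup D_j$ we have $\hat P=P(1+O(\ep^2))$. In $D_j$ we have $\hat P/(z-p_j)=(P/\zeta)(1+O(\ep^2))$, and so
$$|\hat P|^2=|P|^2+2\tau^2|P'(a_j)|^2\re(\nu\zeta)+O(\ep^2\Xi).$$
Moreover $\hat S(p_j)=S(a_j)+O(\ep^2)$. Interpolation gives $\hat S-S=O(\ep^2(w/\rho)^N)$, and hence $\hat R=R+O(\ep^2\Xi)$ in $B_1$.

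Denote the second term of \eqref{om} by $\omega_2$. By \eqref{chi} and \eqref{Ya}, $\tau^2=\ep_j^2(1+O(\ep))$. So $\omega_2=2\tau^2\lambda+O(\ep^2)$ in $D_j$, and $\omega_2=O(\ep^2)$ outside $\bigcup D_j$. Now \eqref{out} and \eqref{in} combine to give
$$\Xi=\big(e^{\chi+\omega_2}|\hat P|^2+e^{-\chi-\omega_2}\hat R\big)(1+O(\ep^2))\quad\hbox{in }B_1 .$$

It remains to identify $\chi$. Let $\vartheta_0=\hat R/(|\hat P|^2+\hat R)$, so that $\vartheta_0\lesssim\ep^2(d+\ep)^{-2}$. In $D_j$, Proposition \ref{third} and the formulas above give $\vartheta=\vartheta_0(1+O(d+\ep))$. Elsewhere, \eqref{YS} gives $\vartheta=\vartheta_0(1+O(\ep))+O(\ep^2)$. Thus
$$|\vartheta-\vartheta_0|\lesssim\frac{\ep^2}{d+\ep}\quad\hbox{in }B_1 .$$
By \eqref{chi} and \eqref{A1}, $\chi$ equals the first term of \eqref{om} up to $O(\ep^2)$. This completes the proof of Theorem \ref{main}. $\Box$

\section{Proof of Theorem \ref{coef}}

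Put $c_2=\p^2\log V(0)$. Then $\p^2V(0)=c^2+c_2$ and
\begin{equation}\label{tay}
\p\log V(z)=c+c_2z+\tfrac14f(0)\bar z+O(|z|^2).
\end{equation}

\subsection{Necessity}

We use the notation of Theorem \ref{main}(b), with $d=\min|z-p_j|$ and $w=|z|+\rho$. Let $\Lambda=\log(\Xi/|P|^2)$. Since $R/|P|^2\lesssim(\ep\rho/(dw))^2$, formulas \eqref{exp} and \eqref{om} give
$$\|\Lambda\|_{L^1(B_1)}\lesssim\ep^2\log(\rho/\ep)=o(\rho^2).$$
For $|z|\ge1/4$ we have $\Delta\Lambda=O(\sigma^2)$, so $\Lambda=o(\rho^2)$ in $C^1$ near $\p B_{1/2}$.

The density $\mathfrak m=|z|^{2N}He^u$ equals $2\Delta\Lambda$ plus the masses $8\pi$ at the points $p_j$. Integration by parts against $n+z\p\log V$, which is bounded in $C^2(B_{1/2})$, gives
$$\int_{B_{1/2}}(n+z\p\log V)\,\mathfrak m=8\pi n^2+8\pi\sum_jp_j\,\p\log V(p_j)+o(\rho^2).$$
We evaluate the same integral by the Pohozaev identity. With $v=-2\log\Xi$, it takes the form
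$$2\pb\big(z(\p v)^2\big)+\p(z\mathfrak m)=(n+z\p\log V)\,\mathfrak m .$$
On $\p B_{1/2}$ we have $\mathfrak m=O(\sigma^2)$ and $\p v=-2P'/P+o(\rho^2)$. By \eqref{pos}, $P'/P-n/z=O(\rho^2)$ there, and the contour integral of this difference is zero. So the integral equals $8\pi n^2+o(\rho^2)$. With \eqref{tay}, we conclude that
\begin{equation}\label{bal}
c\sum p_j+c_2\sum p_j^2+\tfrac14f(0)\sum|p_j|^2=o(\rho^2).
\end{equation}

By \eqref{pos}, $\sum|p_j|^2=n\rho^2+o(\rho^2)$. If $N\ge2$, the other two sums are $O(\rho^3)$, and hence $f(0)\to0$. If $N=1$, then $\sum p_j=2cb+O(\rho^3)$ and $\sum p_j^2=2b+O(\rho^3)$. In this case \eqref{bal} gives
$$4\p^2V(0)\,\frac b{|b|}+f(0)\to0 .$$
This proves (a). $\Box$

\subsection{Sufficiency}

For distinct points $p_1,\dots,p_n\in B_1\setminus\{0\}$, let
$$\mathcal F_V(p)=\sum_j\log\big(|p_j|^{2N}V(p_j)\big)-4\sum_{j<l}\log|p_j-p_l|+2\sum_{j,l}\log|1-\bar p_lp_j| .$$
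We use the following case of the theorem of Esposito-Grossi-Pistoia \cite{EGP}. If $p$ is a nondegenerate critical point of $\mathcal F_V$, then for small $\lambda>0$ there are solutions of
$$-\Delta v=\lambda|x|^{2N}Ve^v\ \hbox{ in }B_1,\qquad v=0\ \hbox{ on }\p B_1,$$
that concentrate the mass $8\pi$ at each $p_j$ as $\lambda\to0$ and stay bounded away from these points.

It suffices to find positive functions $V_i\to V$ in $C^\infty$, with $V_i(0)=1$, and critical points of $\mathcal F_{V_i}$ that tend to $0$. Indeed, multiply $V_i$ by $e^{s\varphi}$, where $\varphi=|z-p_j|^2$ near each $p_j$ and $\varphi(0)=0$. This keeps the critical point and adds $2sI$ to the Hessian, so it makes the point nondegenerate for arbitrarily small $s$. Then take $u_i=v+\log\lambda$. For $\lambda=\lambda_i$ small enough, $u_i\le0$ where $|z|\ge2\max|p_j|$, the mass is at most $8\pi n+1$, and $\max(u_i+2n\log|x|)\ge i$.

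If $|p_j|\lesssim\rho$ for all $j$, then
\begin{equation}\label{grad}
\frac{\p\mathcal F_V}{\p p_j}=\frac N{p_j}-\sum_{l\ne j}\frac2{p_j-p_l}+\p\log V(p_j)+O\Big(\Big|\sum p_l\Big|+\rho^3\Big).
\end{equation}

\emph{The case $N=1$.} By hypothesis we can choose $b$ with $|b|=\rho^2\to0$ and $4(c^2+c_2)b+f(0)|b|=0$. Let $p_1,p_2$ be the roots of $z^2-b(1+2cz)$. The first two terms of \eqref{grad} add up to $-c/(1+cp_j)$. Hence
$$\p\mathcal F_V/\p p_j=(c^2+c_2)p_j+\tfrac14f(0)\bar p_j+O(\rho^2)=O(\rho^2).$$
Multiplying $V$ by $\exp\re(s_1z+s_2z^2)$, with suitable $s_1,s_2=O(\rho)$, makes both derivatives vanish.

\emph{The case $N\ge2$.} As $\rho\to0$, the function $\mathcal F_V(\rho y)$ converges in $C^2_{loc}$ to
$$\mathcal F_0(y)=2N\sum_j\log|y_j|-4\sum_{j<l}\log|y_j-y_l|,$$
which is invariant under complex dilations. With $Z=\prod(z-y_j)$,
$$\frac{\p\mathcal F_0}{\p y_j}=-\frac{zZ''-NZ'}{zZ'}\Big|_{z=y_j}.$$
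This vanishes when $Z=z^n-b$. At such a point, a variation $\dot Z$ of degree at most $N$ lies in the kernel of the Hessian exactly when $z\dot Z''=N\dot Z'$, that is, when $\dot Z$ is constant. So on the sphere $\sum|y_j|^2=n$, the rotations of the regular polygon form a nondegenerate critical circle of $\mathcal F_0$.

Solve the equations normal to this circle by the implicit function theorem, and then maximize along the circle. This gives a critical point $p$ of $\mathcal F_V$ on the sphere $\sum|p_j|^2=n\rho^2$, with $p/\rho$ approaching the circle. Since $n\ge3$, we have $\sum p_j=o(\rho)$ and $\sum p_j^2=o(\rho^2)$. There is a real Lagrange multiplier $t$ with
$$\p\mathcal F_V/\p p_j+t\bar p_j=0\quad\hbox{for all }j .$$
This says that $p$ is a critical point for the coefficient $Ve^{t|z|^2}$. It remains to show that $t\to0$.

Multiply the last equation by $p_j$ and sum, and do the same with $p_j^2$. By \eqref{grad}, \eqref{tay} and $f(0)=0$, we get
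$$c\sum p_j+nt\rho^2=o(\rho^2),\qquad N\sum p_j=c\sum p_j^2+O\big((1+|t|)\rho^3\big).$$
These two relations imply $t\to0$, and (b) is proved. $\Box$

\section{Proof of Theorem \ref{series}}

For functions on $B_{1/\delta}$ put
$$\|\phi\|=\sup\frac{|\phi(y)|}{\log(2+|y|)},\qquad |g|_*=\sup\frac{|g(y)|}{(1+|y|)^{3/2}} .$$
We first show that the solutions of \eqref{lin} satisfy $\|\phi\|\le C|g|_*$. By Green's formula,
$$\phi(y)=\frac1{2\pi}\int_{B_{1/\delta}}\log\frac{|\xi|\,|1-\delta^2y\bar\xi|}{|y-\xi|}\;W(\xi)\,(\phi+g)(\xi)\,d\xi .$$
We have $W(1+|\xi|)^{3/2}\le C(1+|\xi|)^{-5/2}$. The factor $|1-\delta^2y\bar\xi|$ lies between $\delta|y-\xi|$ and $2$, and it is at least $1/2$ when $|\xi|\le1/(2\delta)$. Hence
$$\|\phi\|\le C(|\phi|_*+|g|_*).$$
If the desired bound failed, we could take $\|\phi\|=1$ and $|g|_*\to0$. A subsequence would converge locally to an entire solution of $\Delta\phi+W\phi=0$ with $\phi(0)=0$ and at most logarithmic growth. For $\alpha\notin\mathbb N$ such a solution is zero \cite[Lemma 2.1]{Z}. Then $|\phi|_*\to0$, which contradicts the last inequality. By the Fredholm alternative, $\mathcal T$ is well defined, and it is bounded uniformly in $i$.

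Now let $g=V(\delta y)-1$, so that $|g|\le C\delta|y|$. For $t\in\mathbb C$ and complex-valued $\phi$ put
$$\Psi_t(\phi)=\mathcal T\big[(1+tg)e^\phi-1-\phi\big].$$
On a ball $\|\phi\|\le\theta\le1/4$ we have $|e^\phi|\le(2+|y|)^{1/4}$. So the Lipschitz constant of $\Psi_t$ on this ball is at most $C(\theta+|t|\delta)$, and $\|\Psi_t(0)\|\le C|t|\delta$. For small fixed $\theta$ and $\theta'$, the map $\Psi_t$ is therefore a contraction of the ball whenever $|t|\le\theta'/\delta$. Its fixed point is holomorphic in $t$ and vanishes at $t=0$. Comparing powers of $t$ shows that its Taylor coefficients are the $\phi_k$. Cauchy's inequality gives $\|\phi_k\|\le(\delta/\theta')^k$.

Finally, the function
$$\phi(y)=u(\delta y)-\psi(\delta y)-u(0)+2\log(1+|y|^{2\beta})$$
satisfies $\phi=\Psi_1(\phi)$. It is uniformly bounded, by the theorem of \cite{BCLT}, which needs only Lipschitz coefficients. For $\alpha\notin\mathbb N$ the entire solutions of finite mass are the radial bubbles \cite{PT}, so $\phi\to0$ locally uniformly. Thus $\|\phi\|\to0$, and $\phi$ is the fixed point found above for $t=1$. $\Box$

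\section{Appendix}

Let $0<\ep\le\rho<1/4$ and $|a_j|\le\rho$, and define $d,\ell,w$ as in Section 2. In the integrals below these functions are evaluated at $\xi$. For $z\in B_1$, with $C$ depending only on $n$,
\begin{gather}
\int_{B_1}\Big(\ell+\frac{\rho}{w^2}+\frac{\ep}{(d+\ep)^2}\Big)\frac{d\xi}{|z-\xi|}+\int_{B_1}\frac{G(z,\xi)}{d+\ep}\,d\xi\le C,\label{A1}\\
\int_{B_{2\rho}}\frac{d\xi}{(d+\ep)|z-\xi|}\le C\ell(z).\label{A2}
\end{gather}
They are used together with $|\nabla_zG(z,\xi)|\le C/|z-\xi|$.

It is enough to prove them for a single point $a_j$ and then sum over $j$. The terms of \eqref{A1} that contain $\ell$ and $G$ are bounded by H\"older's inequality. The other two reduce by scaling to
$$\sup_y\int_{\mathbb R^2}\frac{dy'}{(1+|y'|)^2|y-y'|}<\infty .$$
For \eqref{A2}, the region $|\xi-a_j|\le2(|z-a_j|+\ep)$ contributes at most $C$. In the remaining region the integrand is at most $2|\xi-a_j|^{-2}$.

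Lastly, if $0\le\vartheta_0\lesssim\rho^4/w^4$ in $\mathbb R^2$, then
\begin{equation}\label{A3}
\int_{B_1}G(z,\xi)\vartheta_0(\xi)\,d\xi=-\frac{\log w(z)}{2\pi}\int_{\mathbb R^2}\vartheta_0+O(\rho^2).
\end{equation}
To see this, write
$$2\pi G(z,\xi)+\log w(z)=\log|1-z\bar\xi|-\log\frac{|z-\xi|}{w(z)}.$$
The first term contributes $O(\rho^2)$. So does the second, because
$$\sup_y\int_{\mathbb R^2}\frac1{(1+|y'|)^{4}}\Big|\log\frac{|y-y'|}{1+|y|}\Big|\,dy'<\infty .$$
The part of $\vartheta_0$ outside $B_1$ contributes $O(\rho^4|\log\rho|)$. $\Box$

\end{document}
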